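\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\eps}{\varepsilon}

\title{Timing Margins of Timed B\"uchi Automata:\\
Transcendence and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The B\"uchi non-emptiness problem asks if a timed automaton has an
accepting run in which time diverges. Its quantitative versions ask for
a number: by how much can the guards be enlarged before such a run
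appears, and how far apart can the steps of such a run be kept? These
numbers can be approximated by repeated emptiness checks, but exact
algorithms are known only in special cases. It is shown here that no
general exact algorithm exists, and that the numbers need not even be
algebraic. Every positive irrational number that is not a Liouville
number, and is computable in polynomial time and linear space, is the
largest perturbation under which some timed automaton with integer
constants is safe. An example is $\pi$. Conversely, such a perturbation
is never a Liouville number, and can always be compared with rationals
in nondeterministic linear space. Whether it is rational is undecidable,
already for a fixed number of clocks. The construction and the
undecidability result also apply to the optimal distance between steps,
and to automata with a single upper-bound parameter.
\end{abstract}

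\section{Introduction}

A timed automaton~\cite{AD94} can have infinite runs that no physical
system can perform. The best known are Zeno runs, whose total duration
is finite. The B\"uchi non-emptiness problem therefore asks for an
accepting run that is non-Zeno. Herbreteau, Srivathsan and
Walukiewicz~\cite{HSW11} have shown that this requirement can be checked
on the zone graph with little overhead.

The answer to this problem says nothing about the speed or the precision
required of an implementation. A non-Zeno run may need steps that come
closer and closer together~\cite{CHR02}. An automaton with no bad run
may acquire one under an arbitrarily small timing error~\cite{Puri00}.
So one is led to two numbers. The \emph{dwell time} of an automaton is
the largest distance that an accepting run can keep between consecutive
steps. Its \emph{margin} is the largest amount by which all guards can
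be enlarged while the automaton stays empty. The margin is the figure
that a designer needs, since it bounds the reaction time and the clock
imprecision of hardware on which the verified model remains
correct~\cite{DDR05}.

It is decidable whether the margin is
positive~\cite{Puri00,DDMR08,BMR06,BMS11}. Enlarging guards only adds
runs, so binary search approximates the margin to any precision. Its
exact value can be computed for safety properties of flat
automata~\cite{JR11}. For general automata it has remained open, as far
as we know, whether the margin can be computed exactly, and even whether
it is rational. There are good reasons to expect that it is. The
constants are integers, the constraints are linear, and each single
finite path has a rational margin.

In this paper we show that this expectation fails badly. There is an
automaton with three clocks whose margin is $\sqrt2-1$. There is an
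automaton that is safe under an enlargement $\Delta$ exactly when
$\Delta\le\pi$. More generally, among the positive irrational numbers
computable in polynomial time and linear space, the margins for safety
properties are \emph{exactly} those that are not Liouville numbers. We
also prove that rationality of the margin is undecidable, and that
rational margins have no computable bound on their denominators. Hence
no symbolic exploration, whatever abstraction or acceleration it uses,
can always return the margin as an algebraic number. This is so even for
inputs whose margin is promised to be algebraic of degree at most two.
The same constructions work for dwell times.

The obstacle to such results is monotonicity. Under enlargement an
automaton cannot measure a delay of exactly $\Delta$, because a run is
always free to use less than the allowed tolerance. We simulate signed
registers by pairs of quantities that both increase with $\Delta$. The
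price is a common noise term, which blurs every test. To keep the noise
small forever, the automaton has to know more and more digits of its own
margin. It computes these digits in the very registers that the noise
blurs. An infinite hierarchy of controllers, each simulating the next,
breaks this circle.

\subsection{Related work}

Robustness of timed automata goes back to Puri~\cite{Puri00}. De Wulf,
Doyen and Raskin~\cite{DDR05} linked it to implementability and
considered maximizing the tolerance. Positivity of the margin was
decided for safety in~\cite{Puri00,DDMR08} and for linear-time
properties in~\cite{BMR06}, under an assumption on cycles that was
removed in~\cite{BMS11}. Besides the algorithm of Jaubert and
Reynier~\cite{JR11} for flat automata, there is a semi-algorithm by
Sankur~\cite{San15} that finds some safe enlargement, and an algorithm
for the largest perturbation under which a given lasso can be
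controlled~\cite{BMRS19}.

The usual undecidability proofs for timed automata with
parameters~\cite{AHV93}, or with irrational constants~\cite{Mil00},
compare clocks with the same quantity from both sides. They do not apply
to a monotone parameter. Monotone parameters are studied under the name
of L/U automata~\cite{HRSV02}; see~\cite{And19} for a survey. If all
parameters are integers, and all are lower bounds or all are upper
bounds, then the good valuations can be computed~\cite{BL09}.
Jovanovi\'c, Lime and Roux~\cite{JLR15} rule out exact synthesis for
general L/U automata by splitting each parameter into two, and then
asking for the two to be equal. With one real parameter this is not
possible, and the good valuations form just an interval. Our results
show that even this interval cannot be synthesized.

The idea of a hierarchy in which each level simulates the next is taken
from G\'acs~\cite{Gac86} and from the fixed-point tilings of Durand,
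Romashchenko and Shen~\cite{DRS12}. Describing the values of a numerical
invariant by computability conditions is in the spirit of Hochman and
Meyerovitch~\cite{HM10}.

\subsection{Organization of the paper}

Section~\ref{sec:margins} defines the quantities we study and states the
results. Section~\ref{sec:sign} introduces sign machines and translates
them to timed automata. Section~\ref{sec:tuning} contains the
hierarchical construction. Section~\ref{sec:converse} proves the
restrictions on margins.

\section{The Margins of Timed B\"uchi Automata}
\label{sec:margins}

\subsection{Timed B\"uchi automata}

A \emph{guard} over a finite set $X$ of clocks is a conjunction of
constraints $x\le c$ and $x\ge c$, with $x\in X$ and $c\in\Nat$. As is
usual in the study of robustness, guards are closed. A \emph{timed
B\"uchi automaton} (TBA) $\Aa$ has a finite set $Q$ of states, an
initial state, a set of accepting states, and finitely many transitions.
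Each transition carries a guard and a set of clocks to be reset.

A run starts in the initial state with all clocks at $0$. It alternates
delays $\delta_i\ge0$, which are added to all clocks, with transitions
whose guards hold. An infinite run is \emph{accepting} if it visits
accepting states infinitely often, and \emph{non-Zeno} if
$\sum_i\delta_i=\infty$. We call $\Aa$ \emph{non-empty} if it has a
non-Zeno accepting run.

A \emph{reachability automaton} is a TBA whose only accepting state, the
\emph{target}, has an unguarded self-loop. It is non-empty iff the
target is reachable. So emptiness of reachability automata expresses
safety.

\subsection{Three thresholds}

For a real $\Delta\ge0$, the \emph{enlarged automaton} $\Aa_\Delta$ is
obtained by replacing every $x\le c$ with $x\le c+\Delta$, and every
$x\ge c$ with $x\ge c-\Delta$. A \emph{deadline automaton} is a TBA
whose guards may also contain constraints $x\le\Delta$, for one real
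parameter $\Delta\ge0$. Its other constraints are not enlarged.

\begin{definition}
The \emph{margin} of a TBA $\Aa$ is the infimum of the $\Delta$ for
which $\Aa_\Delta$ is non-empty. The \emph{dwell time} of $\Aa$ is the
supremum of the $\tau$ for which $\Aa$ has a non-Zeno accepting run with
all delays at least $\tau$. The \emph{least deadline} of a deadline
automaton is the infimum of the $\Delta$ for which it is non-empty.
\end{definition}

A lower bound $\tau$ on delays can be imposed with one more clock $z$,
which every transition tests for $z\ge\tau$ and resets. So dwell times
are thresholds of automata with one lower-bound parameter, while least
deadlines are thresholds of automata with one upper-bound parameter.

\subsection{Results}

\begin{definition}
An irrational number $\gamma>0$ is \emph{tame} if it satisfies the
following two conditions.
\begin{description}
\item[(D)] There is an integer $\mu\ge1$ such that
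$|n\gamma-m|\ge n^{-\mu}$ for all integers $n\ge2$ and $m$.
\item[(C)] Some algorithm computes from $n$ an integer $m$ with
$|\gamma-m2^{-n}|\le2^{-n}$, in time polynomial in $n$ and space $O(n)$.
\end{description}
\end{definition}

Condition (D) says that $\gamma$ is not a Liouville number. Positive
algebraic irrationals are tame, by Liouville's theorem and bisection.
The number $\pi$ is tame: Mahler~\cite{Mah53} proved (D), and Machin's
formula evaluated with $O(n)$ bits gives (C). If $\gamma$ is tame then
so is $\gamma/k$ for each positive integer $k$, and so is $1-\gamma$
when $\gamma<1$.

\begin{theorem}\label{thm:real}
For every tame $\gamma$ there is a reachability automaton $\Aa$ such
that $\Aa_\Delta$ is empty iff $\Delta\le\gamma$. There are also a TBA
with dwell time $\gamma$, and a deadline automaton with least deadline
$\gamma$.
\end{theorem}

\begin{theorem}\label{thm:undec}
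There is a number $k$ such that the following hold for reachability
automata with at most $k$ clocks.
\begin{enumerate}
\item It is undecidable whether the margin is rational, even under the
promise that it is either rational or equal to $\sqrt2-1$.
\item No computable function of the automaton bounds the denominator of
the margin in all cases where the margin is rational.
\end{enumerate}
The same holds for dwell times of TBA, and for least deadlines of
deadline automata.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let an irrational number $\gamma$ be the margin of a reachability
automaton. Then $\gamma$ satisfies \textup{(D)}, and the set of
fractions greater than $\gamma$, written in binary, is in
nondeterministic linear space.
\end{theorem}

Theorems~\ref{thm:real} and~\ref{thm:converse} together give a
characterization.

\begin{corollary}
A positive irrational number satisfying \textup{(C)} is the margin of a
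reachability automaton iff it is not a Liouville number.
\end{corollary}

\section{Computing with a monotone parameter}
\label{sec:sign}

\subsection{Sign machines}

A \emph{form} is an expression $\lambda=n\Delta+m$ with integer
coefficients. We write $\slope(\lambda)$ for $n$, and $\lambda(\gamma)$
for $n\gamma+m$.

\begin{definition}
A \emph{sign machine} has real registers $R_1,\dots,R_d$, one more
register $N$ called the \emph{noise}, and finitely many states, one of
which is initial. Each state carries a \emph{step} $(c,\lambda,\eta,r)$,
where $1\le c\le d$, $0\le r\le d$, and $\lambda,\eta$ are forms with
\begin{equation}\label{eq:speed}
\slope(\eta)\ge|\slope(\lambda)|+3 .
\end{equation}
A state has one successor if $r=0$. Otherwise it has one successor for
each sign $\sigma\in\{-1,1\}$.
\end{definition}

The \emph{computation at $\gamma$} starts with all registers at $0$. A
step adds $\lambda(\gamma)$ to $R_c$ and $\eta(\gamma)$ to $N$. If
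$r\neq0$, it then \emph{reads} $R_r$: the sign of $R_r$ is the
\emph{answer}, and it selects the successor.

\begin{definition}
A sign machine is \emph{tuned to $\gamma$} if its computation at
$\gamma$ has the following properties.
\begin{description}
\item[(T1)] All registers, including $N$, stay in $[-1,1]$.
\item[(T2)] Whenever a register $R_r$ is read, $|R_r|>|N|$.
\item[(T3)] There are infinitely many reads.
\end{description}
\end{definition}

By~\eqref{eq:speed}, both $N+R_r$ and $N-R_r$ increase with $\Delta$
along any fixed sequence of steps. By (T2), exactly one of the two is
non-negative at a read. So the sign of $R_r$ can be certified by a
monotone test.

\begin{example}\label{ex:sqrt}
Take one register $R$ and two states $A,B$, with $A$ initial. Both
states read $R$. They go to $A$ if it is positive and to $B$ if it is
negative. Their forms are
\[
\lambda_A=-5\Delta+2,\quad \eta_A=12\Delta-5,\qquad
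\lambda_B=-12\Delta+5,\quad \eta_B=29\Delta-12 .
\]
At $\gamma=\sqrt2-1$ the four values are
$-\gamma^3,-\gamma^4,\gamma^4,\gamma^5$. Hence $R$ stays in
$[-\gamma^3,\gamma^4]$, and $N=\gamma R$ throughout. After a step, $N$
is the value at an irrational point of a form with positive slope, so
$N\ne0$. Thus the machine is tuned to $\sqrt2-1$.
\end{example}

\subsection{From sign machines to timed automata}

\begin{lemma}\label{lem:sim}
From a sign machine with $d$ registers one can compute a reachability
automaton $\Aa$, a TBA $\Bb$ and a deadline automaton $\Dd$, each with
$2d+1$ clocks, with the following property. If the machine is tuned to
some $\gamma\in(0,1)$, then:
\begin{enumerate}
\item $\Aa_\Delta$ is non-empty iff $\Delta>\gamma$;
\item $\Bb$ has a non-Zeno accepting run with all delays at least $\tau$
iff $\tau\le1-\gamma$;
\item $\Dd$ is non-empty iff $\Delta\ge\gamma$.
\end{enumerate}
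\end{lemma}

\begin{proof}
For a pair $\alpha=(c,\sigma)$ of a register index and a sign, call
$N+\sigma R_c$ the \emph{charge} $\alpha$. We identify these pairs with
the numbers $1,\dots,2d$. A step adds to every charge a form
$k\Delta+m$ with $k\ge3$.

Let $H^t_\alpha$ be the sum of these forms over the first $t$ steps of
the computation at $\gamma$. Then $|H^t_\alpha(\gamma)|\le2$, and
\begin{equation}\label{eq:loss}
H^t_\alpha(\Delta)\le H^t_\alpha(\gamma)-3t(\gamma-\Delta)
\qquad\text{for }\Delta\le\gamma .
\end{equation}
Together with (T2) this gives the following fact.
\begin{itemize}
\item[$(*)$] Suppose $\Delta\le\gamma$, step $t$ reads $R_r$, and
$H^t_{(r,\sigma)}(\Delta)\ge0$. Then $\sigma$ is the answer to this
read, and $3t(\gamma-\Delta)\le2$.
\end{itemize}

\emph{The automata.} Let $K$ bound all the numbers $k$ and $|m|$ in the
increments of charges. Put $G=K+20$, $P=(2d+2)G$, and $o_\alpha=\alpha
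G$. There is a clock $y$, and a clock $x_\alpha$ for each charge.

Every state of the machine is replaced by a chain of transitions called
a \emph{round}. A round consists of one \emph{burst} for each charge, in
the order $2d,\dots,1$, followed by a \emph{tick}. Every transition of
burst $\alpha$ resets $x_\alpha$. The tick resets $y$ and leads to the
round of the successor state. If the step reads $R_r$ then there are two
ticks, one for each sign $\sigma$, and the tick for $\sigma$ has an
additional \emph{sign guard} on the clock of $\alpha=(r,\sigma)$.

The table below gives the guards. In it, $k\Delta+m$ is the increment of
the charge $\alpha$ in the step being simulated. Runs start in a
separate copy of the round of the initial state, where $(k,m)$ is
modified as in the last line. All constants are non-negative.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|}
\hline
 & $\Aa$ & $\Bb$ & $\Dd$\\
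\hline
length of the burst & $k-1$ & $k+1$ & $k+1$\\
its first guard & $x_\alpha\ge P-m-k+2$ & $x_\alpha\ge P-m-k$ &
$x_\alpha\le P+m$\\
its other guards & $x_\alpha\ge1$ & none & $x_\alpha\le\Delta$\\
guard of the tick & $y\le P$ & $y\le P$ & $y\ge P$\\
sign guard & $x_\alpha\ge o_\alpha$ & $x_\alpha\ge o_\alpha$ &
$x_\alpha\le o_\alpha$\\
first round & $(k-1,m+o_\alpha)$ & $(k,m+o_\alpha)$ & $(k,m-o_\alpha)$\\
\hline
\end{tabular}
\end{center}

All states of $\Bb$ and $\Dd$ are accepting. In $\Aa$, each round has an
\emph{exit} as an alternative to its tick. The exit leads to the target
and has the guard $y\le P\wedge x_1\ge o_1+3$.

\emph{Arbitrary runs.} Consider a run of $\Aa_\Delta$, or a run of $\Bb$
with all delays at least $1-\Delta$, or a run of $\Dd$ with parameter
$\Delta$. Let $v^t_\alpha$ be the value of $x_\alpha$ at the end of
round $t$, and let $v^0_\alpha=0$. The difference
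$v^t_\alpha-v^{t-1}_\alpha$ is the duration of the round, minus the sum
of the values that $x_\alpha$ has just before its resets in the round.
In $\Aa_\Delta$ this is at most
\[
(P+\Delta)-(P-m-k+2-\Delta)-(k-2)(1-\Delta)=k\Delta+m .
\]
In $\Bb$ it is at most $P-(P-m-k)-k(1-\Delta)=k\Delta+m$. In $\Dd$ it is
at least $P-(P+m)-k\Delta=-(k\Delta+m)$.

For $t\ge1$ define the \emph{measured charge} to be
\[
v^t_\alpha-o_\alpha+\Delta\ \text{ in }\Aa_\Delta,\qquad
v^t_\alpha-o_\alpha\ \text{ in }\Bb,\qquad
o_\alpha-v^t_\alpha\ \text{ in }\Dd .
\]
Suppose the first $t$ rounds correspond to the first $t$ steps of the
computation at $\gamma$. Summing the bounds above, with the modification
of the first round, shows that the measured charge is at most
$H^t_\alpha(\Delta)$. Moreover, a sign guard says exactly that the
measured charge is non-negative.

Let $\Delta\le\gamma$. By $(*)$ and induction on $t$, the run follows
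the computation at $\gamma$. It cannot take an exit, since an exit needs
a measured charge of at least $3$, contrary to~\eqref{eq:loss}. If
$\Delta<\gamma$, then the run is finite by $(*)$ and (T3). This proves
the three implications from left to right.

\emph{A run for $\Delta=\gamma$.} Follow the computation at $\gamma$.
Let each round last $P+\gamma$ in $\Aa_\gamma$, and $P$ in $\Bb$ and
$\Dd$. Place the last transition of each burst so that the measured
charge equals $H^t_\alpha(\gamma)$. Space the transitions of a burst
$1-\gamma$ apart in $\Aa_\gamma$ and $\Bb$, and $\gamma$ apart in $\Dd$.
By the calculations above, the first guard of each burst then holds with
equality. The sign guards hold by (T2).

We must check that the transitions come in the prescribed order. We have
$|v^t_\alpha-o_\alpha|\le3$, and a burst lasts at most $K$. By the
choice of $G$ and $P$, bursts and ticks occur in the right order, with
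gaps of at least $10$ between them. So we have an infinite non-Zeno run.
This completes the proof for $\Bb$ and $\Dd$.

Finally let $\Delta>\gamma$, and put $\eps=\min(1,\Delta-\gamma)$. In
the run of $\Aa_\gamma$ just described, postpone the $t$-th tick by
$t\eps$, and leave the bursts where they are. Do this up to the first
$t$ with $t\eps\ge5$. All shifts are below $6$, so the order of
transitions is unchanged, and we get a run of $\Aa_\Delta$. At the end
of round $t$ we have $x_1\ge o_1-\gamma-2+5\ge o_1+3-\Delta$. Hence the
exit can be taken.
\end{proof}

Applied to Example~\ref{ex:sqrt}, the lemma gives a reachability
automaton with three clocks and margin $\sqrt2-1$.

\section{Tuning a machine to a given number}
\label{sec:tuning}

Example~\ref{ex:sqrt} relies on an algebraic identity. In this section
we replace the identity by a computation. Fix a standard enumeration of
Turing machines, run on the empty input.

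\begin{theorem}\label{thm:tuning}
Let $\gamma\in(0,1)$ be tame. From $z\in\Nat$ one can compute a sign
machine $\Mm_z$, whose number of registers does not depend on $z$, such
that:
\begin{enumerate}
\item if Turing machine $z$ does not halt, then $\Mm_z$ is tuned to
$\gamma$;
\item if it halts after $h$ steps, then $\Mm_z$ is tuned to a rational
number in $(0,1)$ whose denominator exceeds $h$.
\end{enumerate}
\end{theorem}

We will define a sequence of finite controllers $C_i$. Only the first
one exists physically, and it is $\Mm_z$. The controller $C_i$ uses one
block of base-$4$ digits of the registers as a tape. On this tape it
keeps the state of $C_{i+1}$ and computes the next step of $C_{i+1}$. It
then carries out this step exactly, by many steps of its own. Higher
controllers use less significant digits, and their steps are chosen to
make correspondingly less noise. When $C_{i+1}$ wants to read a
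register, $C_i$ first moves its own tape out of that register.

From now on $\gamma$ and the exponent $\mu$ of (D) are fixed.

\subsection{Forms with small values}

Put $p_0=1$ and $p_{i+1}=p_i+\lceil p_i/(8\mu)\rceil$. This sequence
grows exponentially, and $p_i<p_{i+1}\le2p_i$. We need forms $u_j$ that
serve as digits, and forms $g_i$ of large slope and tiny value.

\begin{lemma}\label{lem:forms}
For all sufficiently large $j$ and $i$ there are forms $u_j$ and $g_i$,
computable in time polynomial and space linear in $j$ and in $p_i$
respectively, with the following properties. Write
$\ell_i=\slope(g_i)>0$ and $\rho_i=\ell_{i+1}/\ell_i$.
\begin{enumerate}
\item $|u_j(\gamma)-4^{-j}|\le4^{-j}/32$, and
$|\slope(u_j)|\le\ell_i$ if $j<p_{i+1}$.
\item $|g_i(\gamma)|\le4\cdot2^{-32p_i}$, and
$2^{3p_i}\le\rho_i\le2^{5p_i}$.
\item The root of $g_i$ lies in $(0,1)$, and its denominator exceeds
$i$.
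\end{enumerate}
\end{lemma}

\begin{proof}
Given a large $s$, use (C) to compute a dyadic number $\beta$ with
$|\beta-\gamma|\le2^{-2s}$. Let $m/n$ be the last convergent of the
continued fraction of $\beta$ with $n\le2^s$. Euclid's algorithm finds
it in polynomial time and linear space, and $|n\beta-m|\le2^{-s}$.
Hence the form $f_s=n\Delta-m$ satisfies $|f_s(\gamma)|\le2^{1-s}$. For
large $s$ this forces $n\ge2$. Then (D) gives
\[
|f_s(\gamma)|\ge2^{-\mu s}\qquad\text{and}\qquad n\ge2^{(s-1)/\mu}.
\]

For $g_i$, take $s=32\mu p_i$ and $g_i=\lfloor2^s/n\rfloor f_s$. Then
$2^{s-1}<\ell_i\le2^s$, and $|g_i(\gamma)|\le2/n\le4\cdot2^{-32p_i}$.
The bounds on $\rho_i$ follow from
$4p_i\le32\mu(p_{i+1}-p_i)\le4p_i+32\mu$. The root of $g_i$ is the
reduced fraction $m/n$, which gives the third property.

For $u_j$, take $s=2j+6$ and $u_j=kf_s$, where the integer $k$ is within
$1$ of $4^{-j}/f_s(\gamma)$. By the lower bound on $|f_s(\gamma)|$, such
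a $k$ can be found from $O(j)$ bits of $\gamma$, and $|k|\le2^{\mu s}$.
The error is at most $|f_s(\gamma)|\le4^{-j}/32$. For $6\le j<p_{i+1}$
we get
$|\slope(u_j)|\le2^{(\mu+1)s}\le2^{6\mu j}\le2^{12\mu p_i}\le\ell_i$.
\end{proof}

Since $p_i>i$, the second property yields an estimate that we will use
twice:
\begin{equation}\label{eq:small}
\text{if }|k|\le8\cdot4^i\rho_i\text{ and }
|g_i(\xi)|\le8\cdot2^{-32p_i},\text{ then }
|kg_i(\xi)|\le2^{-20p_i}.
\end{equation}

\begin{definition}
A step $(c,\lambda,\eta,r)$ is \emph{of level $i$} if
\begin{equation}\label{eq:level}
|\slope(\lambda)|\le\ell_i,\qquad
4^i\ell_i\le\slope(\eta)<2\cdot4^i\ell_i,
\end{equation}
and $|\lambda(\gamma)|,|\eta(\gamma)|\le2^{-p_i}$. It is \emph{ordinary}
if $\eta=4^ig_i$. An ordinary step with $\lambda=0$ and $r=0$ is
\emph{idle}.
\end{definition}

For $i\ge1$, condition~\eqref{eq:level} implies~\eqref{eq:speed}. The
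coefficients in a step of level $i$ have $O(p_i)$ bits.

\subsection{The controllers}

For the moment let $U$ be an arbitrary deterministic Turing machine with
one work tape over an alphabet $\{-1,1\}^a$, a write-only output, and
two initial states, one for each sign. The controllers are defined
relative to $U$ and $z$. They use $2a$ registers, divided into two
\emph{banks} of $a$ registers each.

The controller $C_i$ maintains a tape for $U$, with cells numbered
$p_i,\dots,p_{i+1}-1$. To \emph{store} the symbol
$(\sigma_1,\dots,\sigma_a)$ of cell $j$ in a bank, it makes $a$ steps.
The $l$-th of them adds $\sigma_lu_j$ to the $l$-th register of the
bank.

A \emph{sweep} moves the whole tape from its bank to the other one. It
treats the cells in increasing order. For cell $j$ and for each $l$, a
step with $\lambda=0$ reads the $l$-th register of the old bank, and
takes the answer to be $\sigma_l$. The next step subtracts $\sigma_lu_j$
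from that register. When all $a$ bits have been collected, the symbol,
possibly changed, is stored in the new bank. The state and the head
position of $U$ are kept in the state of $C_i$, so one sweep can execute
one transition of $U$.

We call the states of controllers \emph{records}. The \emph{start
record} of $C_i$ contains only $i$, $z$, a description of $U$, and a
flag. It carries no step, and its successor is the first proper state.
If the flag is set, then $C_i$ makes idle steps forever. Otherwise it
repeats the following \emph{cycle}, in which all steps but the last are
ordinary.

\begin{enumerate}
\item \emph{Compute.} If this is the first cycle, begin by storing in
the first bank a tape that holds the start record of $C_{i+1}$. The flag
in this record is set iff machine $z$ halts within $i$ steps.

Then run $U$ on the tape, by sweeps, until it stops. Its initial state
is selected by the answer retained from the previous cycle, with the
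default $1$ if there is none. Collect its output in a buffer, and
interpret the output as a step $(c,\lambda,\eta,r)$.

\item \emph{Vacate.} If $r\ne0$ and $R_r$ belongs to the bank holding
the tape, make one more sweep, without changing any symbol.

\item \emph{Execute.} Let $L=\lfloor\slope(\eta)/(4^i\ell_i)\rfloor$,
and set $\lambda'=\lambda$. While $|\slope(\lambda')|>\ell_i$, make a
step that adds $\pm g_i$ to $R_c$, with the sign of $\slope(\lambda')$,
and subtract the same form from $\lambda'$. Then make idle steps until
the cycle has had $L-1$ steps in total. End the cycle with the step
\[
\bigl(c,\ \lambda',\ \eta-(L-1)4^ig_i,\ r\bigr),
\]
and retain its answer.
\end{enumerate}

So, apart from the changes to the stored tape, a cycle adds exactly
$\lambda$ to $R_c$ and exactly $\eta$ to $N$. In particular, the noise
made during the first two phases is part of $\eta$.

Besides $i$, $z$, $U$ and the flag, a record holds:
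\begin{itemize}
\item the position within the cycle and the sweep, and the number of
steps made in the cycle;
\item the bank in use, the symbol being moved, and the retained answer;
\item the state and the head position of $U$;
\item a buffer with room for a step of level $i+1$, and the form
$\lambda'$.
\end{itemize}
The step counter has room for numbers up to $8\rho_i$. A record for
which the instructions make no sense, overflow a field, or give a step
violating~\eqref{eq:level}, gets an idle step and is its own successor.
We will see that no such record is reached. Records are encoded as
self-delimiting words over $\{-1,1\}$. On a tape they are padded with
$-1$ and cut into blocks of $a$ bits.

It remains to choose $U$. Consider only records in which $z\le i$, and
in which the description of $U$ has length at most $p_i$. Such a record
has $O(p_i)$ bits, with a constant independent of $U$ and $z$. Finding
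its successor, and the step of the successor, requires only the
following: updating counters, looking up a transition of $U$, computing
$u_j$ and $g_i$, arithmetic on $O(p_i)$ bits, and simulating machine $z$
for $i$ steps.

Hence there are a constant $\kappa$ and a single Turing machine $V$,
with one work tape over $\{-1,1\}$, that does the following. Given such
a record of $C_i$ and an answer, it replaces the record by its successor
and outputs the step of the successor. It uses at most $\kappa p_i$
cells, and time polynomial in $p_i$. Neither $V$ nor $\kappa$ depends on
$U$, since $U$ is just data in the record.

Now put $a=16\mu\kappa$, and let $U$ be $V$ with its cells grouped into
blocks of $a$. The tape of $C_i$ holds at least
$ap_i/(8\mu)\ge\kappa p_{i+1}$ bits, which is enough to process a record
of $C_{i+1}$. The first two phases of a cycle then take a number of
steps polynomial in $p_i$.

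Fix $i_*\ge1$ such that for all $i\ge i_*$ this number is at most
$\rho_i$, the description of $U$ has length at most $p_i$, and
Lemma~\ref{lem:forms} holds for $i$ and for all $j\ge p_i$. Put
$i_0=\max(i_*,z)$. The machine $\Mm_z$ is $C_{i_0}$ with the flag unset,
started in the successor of its start record. It has finitely many
states and $2a$ registers, and it can be computed from $z$ by running
$V$ on all records of $C_{i_0}$.

\subsection{Correctness}

Let $I$ be the least $i>i_0$ such that machine $z$ halts within $i-1$
steps, and let $I=\infty$ if there is none. So $C_I$, if it exists, is
the first controller whose flag is set. We consider the finite levels
$i$ with $i_0\le i\le I$.

We first run the controllers without registers, prescribing the answers
by two rules. A read in a sweep gets the bit last stored in the position
concerned. A read that ends the $n$-th cycle of $C_i$ gets the answer of
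the $n$-th step of $C_{i+1}$. We call the resulting computations
\emph{ideal}.

\begin{lemma}\label{lem:ideal}
The ideal computation of each $C_i$ is well defined, and all its steps
are of level $i$. For $i<I$ it consists of infinitely many cycles, each
with at most $8\rho_i$ steps, and the $n$-th cycle executes the $n$-th
step of $C_{i+1}$.
\end{lemma}

\begin{proof}
We show by induction on $t$, for all levels at once, that the $t$-th
step is defined, is of the right level, follows the description above,
and has a defined answer if it reads. Ordinary steps with
$\lambda\in\{0,\pm g_i\}$, or with $\lambda=\pm u_j$ for a cell $j$ of
$C_i$, are of level $i$ by Lemma~\ref{lem:forms}. This settles the
controller $C_I$, as well as the case $t=1$, where a bit is stored.

Let $t\ge2$, and let the $t$-th step of $C_i$ belong to its $n$-th
cycle. Then $n<t$, so the induction hypothesis covers the first $n$
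steps of $C_{i+1}$. The earlier cycles of $C_i$ retained the answers to
the first $n-1$ of these. Hence in the $n$-th cycle $U$ computes the
$n$-th proper state of $C_{i+1}$ and outputs its step
$(c,\lambda,\eta,r)$. This step is of level $i+1$, and its answer is
defined.

By~\eqref{eq:level} we have $4\rho_i-1\le L\le8\rho_i$. The first two
phases take at most $\rho_i$ steps. So does the loop of the third phase,
because $|\slope(\lambda)|\le\ell_{i+1}$. Thus all of them are over
before step $L$ of the cycle. The last step satisfies~\eqref{eq:level}
by the definitions of $\lambda'$ and $L$. By~\eqref{eq:small}, the
values of its two forms at $\gamma$ are at most
$2^{-p_{i+1}}+2^{-20p_i}\le2^{-p_i}$ in absolute value. So it is of
level $i$ too.
\end{proof}

Put $\xi=\gamma$ if $I=\infty$. Otherwise let $\xi$ be the root of
$g_I$.

\begin{lemma}\label{lem:tuned}
The computation of $\Mm_z$ at $\xi$ is the ideal computation of
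$C_{i_0}$, and $\Mm_z$ is tuned to $\xi$.
\end{lemma}

\begin{proof}
If $I<\infty$, then $|\xi-\gamma|=|g_I(\gamma)|/\ell_I$. So passing from
$\gamma$ to $\xi$ changes the value of a form of slope at most $\ell_I$
in absolute value by at most $4\cdot2^{-32p_I}$. In both cases,
therefore, all levels $i<I$ and all their cells $j$ satisfy
\begin{equation}\label{eq:atxi}
|g_i(\xi)|\le8\cdot2^{-32p_i}\qquad\text{and}\qquad
|u_j(\xi)-4^{-j}|\le4^{-j}/16 .
\end{equation}
In the rest of the proof, forms are evaluated at $\xi$.

Consider the moment just after some step of the ideal computation of
$C_{i_0}$. Let $n_{i_0}$ be the number of steps made. For $i<I$, let
$n_{i+1}$ be the number of cycles completed in the first $n_i$ steps of
$C_i$. These numbers decrease strictly until they reach $0$.

Let $S_i$ be the total effect of the first $n_i$ steps of $C_i$ on the
vector $(R_1,\dots,R_{2a},N)$. By Lemma~\ref{lem:ideal},
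\[
S_i=S_{i+1}+D_i+E_i ,
\]
where $D_i$ and $E_i$ are as follows.
\begin{itemize}
\item $D_i$ consists of the digits currently stored by $C_i$. Each cell
$j$ of $C_i$ contributes $0$ or $\pm u_j$ to each register, and nothing
to $N$.
\item $E_i$ is the effect of the unfinished cycle of $C_i$, not counting
its changes to the digits. Its components are multiples $kg_i$ with
$|k|\le8\cdot4^i\rho_i$. By~\eqref{eq:small} and~\eqref{eq:atxi} they
are at most $2^{-20p_i}$ in absolute value. If step $n_i$ ends a cycle,
then $E_i=0$.
\end{itemize}
We have $S_i=0$ as soon as $n_i=0$. If $I<\infty$, then $S_I=0$ because
$g_I(\xi)=0$. Hence the contents of the registers are given by the
finite sum
\begin{equation}\label{eq:sum}
S_{i_0}=\sum_{i_0\le i<I}(D_i+E_i).
\end{equation}
Different levels use different cells, so~\eqref{eq:atxi}
and~\eqref{eq:sum} give (T1).

Suppose now that the step just made reads $R_r$. Whenever step $n_i$ of
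$C_i$ ends a cycle and reads $R_r$, step $n_{i+1}$ of $C_{i+1}$ also
reads $R_r$ and has the same answer. Going up in this way, we arrive at
a level $i<I$ whose step $n_i$ is a read in a sweep. Let $j$ be the cell
being read, and let $\sigma$ be the ideal answer.

Each level $k<i$ has just ended a cycle, so $E_k=0$. By the second phase
of that cycle, $D_k$ contributes nothing to $R_r$. At level $i$, the
digits of the cells before $j$ have already been removed from $R_r$, and
cell $j$ contributes $\sigma u_j$. All other digits in $R_r$ belong to
cells after $j$. In absolute value they add up to at most
\[
\frac{17}{16}\sum_{j'>j}4^{-j'}=\frac{17}{48}\,4^{-j}.
\]
Since $j<2p_i$, the vectors $E_k$ with $k\ge i$ contribute at most
$2\cdot2^{-20p_i}\le4^{-j}/16$ to each of $R_r$ and $N$. Therefore
\[
\sigma R_r\ge\Bigl(\frac{15}{16}-\frac{17}{48}-\frac1{16}\Bigr)4^{-j}
>\frac{4^{-j}}2>|N| .
\]
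So every ideal answer is the true sign of the register that is read. By
induction on the number of steps, the real computation coincides with
the ideal one, and it satisfies (T2). Every cycle of $C_{i_0}$ contains
a sweep, which gives (T3).
\end{proof}

Theorem~\ref{thm:tuning} follows. Indeed, if machine $z$ halts after $h$
steps then $I>h$, and the denominator of $\xi$ exceeds $I$ by
Lemma~\ref{lem:forms}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Multiplying all constants of an automaton by a positive integer
multiplies each of the three thresholds by that integer. So we may
assume $\gamma<1$. Take for $z$ a machine that does not halt, and apply
Theorem~\ref{thm:tuning} and Lemma~\ref{lem:sim}. For the dwell time,
apply them to $1-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Apply Theorem~\ref{thm:tuning} to $\gamma=\sqrt2-1$, or to
$\gamma=2-\sqrt2$ in the case of dwell times, and then apply
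Lemma~\ref{lem:sim}. From $z$ we compute an automaton with a fixed
number of clocks. Its threshold is $\sqrt2-1$ if machine $z$ does not
halt. Otherwise it is rational, with a denominator greater than the
running time of $z$. Both claims follow from undecidability of the
halting problem.
\end{proof}

\section{Numbers that are not margins}
\label{sec:converse}

We now prove Theorem~\ref{thm:converse}. Fix a reachability automaton
$\Aa$ with $n$ clocks and an irrational margin $\gamma$. Constants
hidden in $O(\cdot)$ depend on $\Aa$. For (D) it is enough to show
$|\gamma-r|\ge q^{-O(1)}$ for all fractions $r=m/q$ with $q\ge2$ and
$0<r<\gamma+1$. The two lemmas below treat the two sides of $\gamma$.

We use the region graph of Alur and Dill~\cite{AD94}. For a fixed number
of states and clocks, and for guards with integer constants at most
$M$, strict or not, it has $(M+2)^{O(1)}$ nodes. Its edges can be tested
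in space $O(\log(M+2))$. Its finite paths from the initial node carry
exactly the transition sequences of the finite runs.

\begin{lemma}
The set of fractions greater than $\gamma$ is in nondeterministic linear
space. If $\gamma<r<\gamma+1$, then $r-\gamma\ge q^{-O(1)}$.
\end{lemma}

\begin{proof}
For a positive fraction $r=m/q$, make all guards of $\Aa_r$ strict. A
finite run satisfies the strict guards iff it is a run of $\Aa_\Delta$
for some $\Delta<r$. So the target is reachable in the strict automaton
iff $r>\gamma$. Multiplying the constants by $q$ and searching the
region graph gives the first claim.

If $\gamma<r<\gamma+1$, then the target is reached by a sequence of
$L\le q^{O(1)}$ transitions. This sequence can be executed in
$\Aa_\Delta$ iff a system of difference constraints on $L+1$ time points
has a solution. This holds iff no simple cycle of the constraint graph
has negative weight. Each such weight is a form with slope between $0$
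and $L+1$. So the least $\Delta\ge0$ for which the sequence can be
executed is a fraction $r'$ with denominator at most $L+1$. From
$\gamma\le r'<r$ we get $r-\gamma\ge1/(q(L+1))$.
\end{proof}

The next lemma is a pumping argument of the kind found in~\cite{BMS11}.
In our situation there is a short proof by rounding, as in~\cite{HMP92},
because an automaton that has already been enlarged has no guard
$x\le0$.

\begin{lemma}
If $0<r<\gamma$, then $\gamma-r\ge q^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $\Bb$ be $\Aa_r$ with its constants multiplied by $q$, and with the
vacuous lower bounds removed. Its constants are integers between $1$ and
some $M=O(q)$. Put
\[
S=|Q|(M+3)^{2n},\qquad W=(S+1)(M+3),\qquad
\eps=\frac1{4n(4W+2M+3)} .
\]
We show that if the target is reachable in $\Bb_\eps$, then it is
reachable in $\Bb_{\eps'}$ for every $\eps'>0$. The latter would give
$\gamma\le r$. Hence $\gamma\ge r+\eps/q$, as required.

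Take a run of $\Bb_\eps$ to the target, with transitions at times
$t_1\le\dots\le t_L$, and put $t_0=0$. We may assume that all delays are
at most $M+2$. For $\theta\in[0,1)$, the \emph{$\theta$-rounding} of the
run executes the same transitions at the times
$\lfloor t_i+\theta\rfloor$.

Suppose that the rounding violates a constraint of $\Bb$ at transition
$i$, on a clock last reset at time $t_j$, where time $0$ counts as a
reset. Rounding preserves closed constraints with integer constants. So
the original run violates this constraint too, by at most $\eps$. It
follows that $1/2\le t_i-t_j\le M+1$, and that $t_j+\theta$ is within
$\eps$ of an integer. If $t_i$ ranges over a window of length $2W$, each
clock has at most $4W+2M+3$ resets of this kind. Each of them excludes a
set of $\theta$ of measure at most $2\eps$. So for every $k\ge0$ there
is a $\theta_k$ whose rounding satisfies the guards of $\Bb$ at all
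transitions with $t_i\in[kW,(k+2)W]$.

We build a new run that starts as the $\theta_0$-rounding. For each $k$
with $(k+2)W\le t_L$, it switches from $\theta_k$ to $\theta_{k+1}$
inside the window $[(k+1)W,(k+2)W]$, as follows.

This window contains $S+1$ transitions whose times are at least $1$
apart. Truncate clock values at $M+2$. Then two of these transitions
lead to the same state, and to the same truncated clock values in each
of the two roundings. The part of the run between them is a loop. In
both roundings its duration is between $1$ and $W+1$. Hence a clock that
is not reset in the loop is at least $M+2$ throughout the loop, in both
roundings.

Execute the loop $J+1$ times. In the iteration numbered $l=0,\dots,J$,
take for each delay the convex combination of the two rounded delays,
with weight $l/J$ on $\theta_{k+1}$. Iteration $0$ satisfies the guards
of $\Bb$. In later iterations, the clocks not reset in the loop stay
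above $M$. Every other clock is within $(W+1)/J$ of the corresponding
convex combination of the values that it has when each rounded loop is
repeated by itself. Both of these values satisfy the guards, and guards
are convex. After iteration $J$ the truncated clock values are those of
the $\theta_{k+1}$-rounding, so we can continue with that rounding.

The result is a run of $\Bb_{(W+1)/J}$ to the target, and $J$ is
arbitrary.
\end{proof}

\section{Conclusions}

Emptiness checks for timed automata can tell whether a given tolerance
is safe, and whether a given distance between steps can be kept. We have
shown that the optimal values are of a quite different nature. They can
be transcendental, and their rationality is undecidable. So exact
procedures must either restrict the automata, as in~\cite{JR11}, or fail
to terminate on some inputs. These results concern exact values only.
Approximation by repeated emptiness checks, for which~\cite{HSW11}
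provides an efficient method, remains available.

Our description of the possible margins is exact only among the numbers
that satisfy (C). A gap remains between this condition and the
nondeterministic linear space of Theorem~\ref{thm:converse}, which we
have proved for reachability automata only. Three clocks suffice for an
irrational margin, but we have not tried to minimize the number of
clocks needed for transcendence or undecidability. It would also be
interesting to know whether the largest admissible clock drift, in the
sense of Puri~\cite{Puri00}, behaves in the same way.

\end{document}
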